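\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\w{{\sf w}}\def\b{{\sf b}}\def\e{{\sf e}}\def\m{{\sf m}}\def\x{{\sf x}}
\def\hb{\widehat{\sf b}}\def\hw{\widehat{\sf w}}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\eps{\varepsilon}\def\ind{{\bf 1}}\def\tS{\widetilde S}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\err}{err}

\begin{document}
\begin{center}
\Large\bf Optimal strong approximation of Bernoulli walks, bridges, excursions and meanders with a given number of peaks
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Take a uniform Bernoulli walk, bridge, excursion or meander with $n$ steps and $k$ peaks, and put $\gamma^2=2k(n-2k)/n$. Labarbe and Marckert proved that, as $\gamma\to\infty$, the normalized trajectory and its peak counting process converge to the corresponding Brownian process and an independent Brownian bridge. We determine the speed of this convergence. For the four families and all $1\le k<n/2$, we construct a coupling whose uniform error is $O(\log(2+\gamma)/\gamma)$, with an exponential tail and absolute constants. The rate is optimal in the whole range, for each of the two processes separately, and the exponential tail is optimal too. We deduce a Koml\'os--Major--Tusn\'ady theorem for uniform Dyck paths, and error bounds for plane trees and parallelogram polyominoes.
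\end{abstract}

\section{Introduction}

A trajectory of length $n$ is a sequence $S=(S(i))_{0\le i\le n}$ with $S(0)=0$ and steps $\Delta S_i=S(i)-S(i-1)$ in $\{-1,1\}$. It is a bridge if $S(n)=0$, a meander if $S\ge0$, and an excursion if both conditions hold. We label the four families by $\w$ (all trajectories), $\b$, $\m$ and $\e$; the length is even in the cases $\b$ and $\e$. A peak is an index $1\le i<n$ such that $\Delta S_i=1$ and $\Delta S_{i+1}=-1$, and $\Lambda_l$ is the number of peaks up to time $l$. The numbers of trajectories with $k$ peaks are (see \cite[Proposition 1]{LM})
\begin{equation}\label{card}
\binom{n+1}{2k+1}\ \text{ for }\w,\qquad
\binom{\lfloor n/2\rfloor}{k}\binom{\lceil n/2\rceil}{k}\ \text{ for }\b\text{ and }\m,\qquad
\frac2n\binom{n/2}{k}\binom{n/2}{k-1}\ \text{ for }\e.
\end{equation}
For $\x\in\{\w,\b,\e,\m\}$, let $\P_n^{\x}$ be the uniform law on the family $\x$, and let $\P_n^{\x,(k)}$ be this law conditioned on $\Lambda_n=k$. The same four letters denote the Brownian motion, bridge, excursion and meander on $[0,1]$.

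For $1\le k<n/2$, put
\[
p=\frac{2k}{n},\qquad q=1-p,\qquad \gamma=\sqrt{npq},\qquad \beta=\frac\gamma p .
\]
Since $\gamma^{-2}=(2k)^{-1}+(n-2k)^{-1}$, we always have $\gamma^2\ge2/3$, and $\gamma\to\infty$ exactly when $k$ and $n-2k$ both tend to infinity. Interpolate $S$ and $\Lambda$ linearly and set
\[
s_n(t)=\frac{S(nt)}{\beta},\qquad \lambda_n(t)=\frac{2(\Lambda_{nt}-tk)}{\gamma},\qquad t\in[0,1].
\]

\begin{theo}[Labarbe \& Marckert \cite{LM}]\label{old}
Let $\x\in\{\w,\b,\e,\m\}$. If $\gamma\to\infty$, then under $\P_n^{\x,(k)}$ the pair $(s_n,\lambda_n)$ converges in law in $C[0,1]^2$ to $(\x,\hb)$, where $\hb$ is a Brownian bridge independent of $\x$.
\end{theo}

Our main result replaces this limit theorem by an inequality valid for every $n$ and $k$. Throughout, $\|\cdot\|$ is the uniform norm. The positive constants $c,C$, and those implied by $O(\cdot)$, are absolute and may change from line to line.

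\begin{theo}\label{main}
Let $\x\in\{\w,\b,\e,\m\}$ and $1\le k<n/2$. One can define on a single probability space a trajectory with law $\P_n^{\x,(k)}$, the Brownian process $\x$, and a Brownian bridge $\hb$ independent of $\x$, so that for every $y\ge0$,
\[
\P\Big(\|s_n-\x\|+\|\lambda_n-\hb\|\ge\frac{C\log(2+\gamma)+y}{\gamma}\Big)\le Ce^{-cy}.
\]
\end{theo}

The length $n$, which may exceed every power of $\gamma$, does not appear in the bound. Only the constants can be improved:

\begin{theo}\label{lower}
Let $\x\in\{\w,\b,\e,\m\}$ and $1\le k<n/2$. In every coupling of $\P_n^{\x,(k)}$ with $(\x,\hb)$,
\[
\P\Big(\|s_n-\x\|\ge c\,\frac{\log(2+\gamma)}\gamma\Big)\ge c,\qquad
\P\Big(\|\lambda_n-\hb\|\ge c\,\frac{\log(2+\gamma)}\gamma\Big)\ge c,
\]
and $\P(\|\lambda_n-\hb\|\ge y/\gamma)\ge e^{-Cy}$ for $1\le y\le\gamma^2$.
\end{theo}

By Strassen's coupling characterization of the Prokhorov distance, and by integration of the tails, these two theorems give the exact order of the usual distances.

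\begin{cor}
For the Prokhorov distance and for the Wasserstein distance of order $1$, the distances between the laws of $s_n$ and $\x$, of $\lambda_n$ and $\hb$, and of $(s_n,\lambda_n)$ and $(\x,\hb)$ all lie between $c\log(2+\gamma)/\gamma$ and $C\log(2+\gamma)/\gamma$. For $1\le r\le\gamma^2$, the Wasserstein distance of order $r$ between the two pairs is $(r+\log(2+\gamma))/\gamma$, up to absolute constant factors.
\end{cor}

The number of peaks may also be left free.

\begin{cor}\label{free}
For $\x\in\{\w,\b,\e,\m\}$ and $n\ge2$, one can couple $\P_n^{\x}$ with $\x$ and a Brownian motion $\hw$ independent of $\x$ so that, for every $y\ge0$,
\[
\P\Big(\sup_{t\in[0,1]}\big(|S(nt)-\sqrt n\,\x_t|+|4\Lambda_{nt}-nt-\sqrt n\,\hw_t|\big)\ge C\log n+y\Big)\le Ce^{-cy}.
\]
\end{cor}

The excursion case of Theorem \ref{old} has been extended to other models of trees. Broutin \& Marckert \cite{BM} prescribe the degrees. Kortchemski \& Marzouk \cite{KM} and Kargin \cite{Kar} condition Galton--Watson trees on their numbers of vertices and leaves. Th\'evenin \cite{Th} studies the counting process of the vertices with given outdegrees. These are all results of convergence in law.

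Logarithmic couplings originate with Koml\'os, Major \& Tusn\'ady \cite{KMT}. For walks conditioned on their endpoint, we refer to Borisov \cite{Bor}, Lawler \& Trujillo Ferreras \cite{LT} and Dimitrov \& Wu \cite{DW}; Decreusefond \& Jacquet \cite{DJ} obtain slower rates by Stein's method. Thus the bound on $S$ alone in Corollary \ref{free} is known for $\w$ and $\b$, and the case $\m$ follows from it by Pitman's transform. For excursions, see Caravenna \& Chaumont \cite{CC} for a general invariance principle and Marchal \cite{Mar} for an almost surely convergent construction. We know of no earlier logarithmic coupling for excursions, even when peaks are ignored, and of no earlier rate in Theorem \ref{old}.

We use the dyadic scheme of \cite{KMT}, with conditional quantile transforms as in the multidimensional versions of Einmahl \cite{Ein} and Zaitsev \cite{Zai}. The cyclic shift that turns bridges into excursions is not continuous, so we keep the positivity constraint at every scale. The main step is a quantile inequality for the height and the number of peaks at the middle of an interval (Proposition \ref{step}). It is uniform in $p$ and in the distance to the axis.

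\subsubsection*{Applications to plane trees}

Let $T$ be uniform among the plane trees with $n/2$ edges and $k$ leaves, its edges being unit segments. Its contour process has law $\P_n^{\e,(k)}$. The Gromov--Hausdorff distance between two real trees is at most twice the uniform distance between their coding functions \cite[Lemma 2.4]{LG}. Hence the bound of Theorem \ref{main} holds for the Gromov--Hausdorff distance between $\beta^{-1}T$ and the tree coded by $\e$. Moreover $\max\e$ has a bounded density \cite{Ken}, so
\begin{equation}\label{height}
\sup_{u}\big|\P(\mathrm{height}(T)\le\beta u)-\P(\max\e\le u)\big|\le C\,\frac{\log(2+\gamma)}\gamma .
\end{equation}

\subsubsection*{Application to parallelogram polyominoes}

The bijection of Delest \& Viennot \cite{DV} sends the excursions with length $n$ and $k$ peaks onto the parallelogram polyominoes with perimeter $n+2$ and $k$ columns. Heights of peaks become lengths of columns. So \eqref{height} also holds for the longest column of a uniform polyomino of this kind.

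\section{Combinatorial facts: words and pieces}

\subsection{Two correspondences}\label{corr}

Both correspondences below are used in \cite{LM}. From now on, for odd $n$, the family $\b$ consists of the trajectories ending at $1$. Pitman's transform
\[
\Psi(f)(t)=f(t)-2\min_{s\le t}f(s)
\]
reverses the steps of a trajectory that reach a new minimum. For every $n$, it is a bijection from the family $\b$ onto the family $\m$ which preserves the set of peaks \cite[Section 4.4]{LM}. It commutes with scaling and with the interpolation of trajectories, and it is $3$-Lipschitz on $C[0,1]$.

Next, add to $S$ the steps $\Delta S_0=-1$ and $\Delta S_{n+1}=1$. For $1\le i\le n+1$, set
\[
\eta_i=\ind_{\Delta S_i\ne\Delta S_{i-1}},\qquad H_i=\sum_{j=1}^i\eta_j,\qquad
\tS(i)=\sum_{j=1}^i(1-\eta_j)\Delta S_j=\min\big(S(i-1),S(i)\big),
\]
with $H_0=\tS(0)=0$. The map $S\mapsto\eta$ is a bijection from the trajectories with $k$ peaks onto the binary words of length $n+1$ with $2k+1$ ones. We have $\Lambda_i=\lfloor H_{i+1}/2\rfloor$ and $\tS(n+1)=S(n)$, and $S\ge0$ if and only if $\tS\ge0$. We call $\Delta S_i=(-1)^{H_i+1}$ the \emph{direction} at time $i$. A letter $0$ moves $\tS$ by one unit in the current direction. A letter $1$ changes the direction and does not move $\tS$.

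We will work with
\[
Z_i=(X_i,Y_i)=\big(p(\tS(i)+1),\ H_i-pi\big),\qquad 0\le i\le n+1,
\]
so that $S\ge0$ reads $X>0$. Let $|\cdot|$ be the maximum norm on $\mathbb R^2$. Then
\begin{equation}\label{ZS}
\big|\gamma\,(s_n(t),\lambda_n(t))-Z_{\lfloor(n+1)t\rfloor}\big|\le C,\qquad |Z_i|\le C\gamma^2 .
\end{equation}
The second bound comes from $|\tS|\le n-2k$ and $|Y|\le\min(2k,n-2k)+1$. For an interval $I=[i,j]$ with integer endpoints, put
\[
v_I=pq(j-i),\qquad \Delta_I=Z_j-Z_i,\qquad R_I=\frac{|\Delta_I|}{\sqrt{v_I}},\qquad \osc_I=\max_{l,l'\in I}|Z_l-Z_{l'}|.
\]
The numbers $|\Delta_I|$ and $\osc_I$ depend only on the letters $\eta_{i+1},\dots,\eta_j$. They are unchanged if these letters are read backwards.

\subsection{Enumeration of pieces}

A \emph{piece} is a binary word together with an initial direction. Its ones cut it into possibly empty runs of zeros, which are alternately ascending and descending. Let $r_+,r_-$ be the numbers of ascending and descending runs, and let $U,D$ be their total lengths. Let $\alpha$ be the indicator that the first run is ascending, and $\alpha'$ the indicator that the last one is descending. Then $r_+-r_-=\alpha-\alpha'$. Write
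\[
h(U,r)=\binom{U+r-1}{r-1}=\frac{\Gamma(U+r)}{\Gamma(U+1)\Gamma(r)},
\]
and $h(U,r)=0$ for $U<0$. When $r_\pm\ge1$, there are $h(U,r_+)h(D,r_-)$ pieces with given $(\alpha,\alpha',U,D,r_+,r_-)$. The next formula is that of \cite[Section 2]{LM} in other coordinates. We prove it by exchanging tails, as in \cite{GV}.

\begin{pro}\label{refl}
Let $r_\pm\ge2$, and let $x\ge0$ be an integer with $x+U-D\ge0$. The number of these pieces along which $\tS$, started at $x$, reaches $-1$ is
\[
h(U+x+1,r_+-\alpha)\,h(D-x-1,r_-+\alpha).
\]
\end{pro}

\begin{proof}
List the run lengths as $d_0,u_0,d_1,u_1,\dots,d_m,u_m$, omitting $d_0$ if $\alpha=1$ and $u_m$ if $\alpha'=1$. Thus $m+1=r_-+\alpha=r_++\alpha'$. Draw a north-east lattice path from $(0,\alpha)$ to $(D,m)$ with $d_j$ east steps at ordinate $j$. Draw another from $(x+1,0)$ to $(x+1+U,m-\alpha')$ with $u_j$ east steps at ordinate $j$. The level $-1$ is reached if and only if $\sum_{i\le j}d_i\ge x+1+\sum_{i<j}u_i$ for some $j$, that is, if and only if the two paths meet.

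Exchange the tails after the first meeting point. This gives a path from $(0,\alpha)$ to $(x+1+U,m-\alpha')$ and a path from $(x+1,0)$ to $(D,m)$. Any two such paths meet, so the exchange is a bijection.
\end{proof}

\subsection{Comparison with independent letters}

Let $\Q$ be the law under which the letters are independent, with $\Q(\eta_1=1)=1/2$ and $\Q(\eta_i=1)=p$ for $i\ge2$. The directions and the process $Z$ are defined from the letters as above. As in \cite{LM}, we remove the conditioning on one half of the word at a time. We can afford to lose powers of $\gamma$, but not powers of $p$.

\begin{lem}\label{comp}
Let $\gamma$ be large enough and $1\le m\le\lceil(n+1)/2\rceil$. Under $\P_n^{\x,(k)}$, the law of $(\eta_1,\dots,\eta_m)$ is at most $C\gamma^4$ times its law under $\Q$. For $\x\in\{\w,\b,\e\}$, the law of $(\eta_{n+1},\eta_n,\dots,\eta_{n+2-m})$ has the same upper bound.
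\end{lem}

\begin{proof}
Give each word the weight $p^{\#\text{ones}}q^{\#\text{zeros}}$. By Stirling's formula, $\binom Njp^jq^{N-j}\ge c/\gamma$ when $n/3\le N\le n+1$ and $|j-Np|\le1$. By \eqref{card}, the proportion of excursions among the bridges with $k$ peaks is $p/(n/2-k+1)\ge p^2/\gamma^2$. So the total weight of the family is at least
\[
c/\gamma\ \text{ for }\w,\qquad cp/\gamma^2\ \text{ for }\b\text{ and }\m,\qquad cp^3/\gamma^4\ \text{ for }\e.
\]
The probability of a prefix is its weight, times the total weight of its completions, divided by the weight of the family.

The weight of a prefix is at most twice its $\Q$-probability. For $\m$ and $\e$ it is $2p$ times this probability, because $\eta_1=1$. The completions have total weight at most $1$, which settles the cases $\w$ and $\m$.

For $\b$, all completions have the same $(U,D,r_+,r_-)$. They contain a one, since no run is longer than $\lceil n/2\rceil-k<n/2-1$. Their total weight is therefore
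\[
p^{-1}\big[h(U,r_+)p^{r_+}q^U\big]\big[h(D,r_-)p^{r_-}q^D\big]\le p .
\]
Indeed, each bracket is a point probability of a nonempty sum of independent geometric variables with parameter $p$, and so is at most $p$. For $\e$, every completion ends with a one. The same argument, applied after deleting that letter, bounds their total weight by $p^2$. This proves the first assertion.

The reversed word codes $(S(n-i)-S(n))_i$. This trajectory is uniform in the same family, except that odd bridges now end at $-1$, which does not affect the computation.
\end{proof}

Under $\Q$, the processes $Y_i$ and $X_i+q\Delta S_i/2$ have increments $\eta_i-p$ and $(p-\eta_i)\Delta S_{i-1}$. From time $1$ on, they are martingales whose increments are bounded by $1$ and have conditional variance $pq$. Freedman's inequality \cite{Fre} states that a martingale started at $0$, with increments bounded by $1$ and total conditional variance at most $v$, reaches $u$ with probability at most $\exp(-u^2/(2v+2u))$. Hence
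\begin{equation}\label{bern}
\Q(\osc_I\ge u)\le C\exp\Big(-\frac{cu^2}{v_I+u}\Big)\qquad\text{for }v_I\ge1,\ u\ge0 .
\end{equation}

\section{Local estimates and quantile inequalities}

\subsection{Asymptotics of the number of pieces}

Fix the length $\ell$ of a piece and the indicators $\alpha,\alpha'$, and put $v=pq\ell$. If the increment of $Z$ along the piece is $\Delta=(\xi,\zeta)$, then
\begin{equation}\label{coord}
pU=\frac{v+\xi-p\zeta}2,\qquad pD=\frac{v-\xi-p\zeta}2,\qquad qr_\pm=\frac{v+q\zeta+q(1\pm(\alpha-\alpha'))}2 .
\end{equation}

\begin{lem}\label{local}
Let $v$ be large enough and $|\Delta|\le v/100$.

$(i)$ We have
\[
\log\big(h(U,r_+)h(D,r_-)\big)=\zeta\log\frac qp-\frac{\xi^2+\zeta^2}{2v}+\err(\Delta),
\]
where $\err$ is smooth on the square $|\Delta|\le v/100$ and $|\nabla\err(\Delta)|\le C(v+|\Delta|^2)/v^2$.

$(ii)$ Suppose that the first coordinate of $Z$ goes from $X>0$ to $X'=X+\xi>0$, both in $p\mathbb Z$. The proportion $\varphi$ of the pieces with increment $\Delta$ along which it stays positive satisfies
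\[
\Big|\log\varphi-\log\Big(1-e^{-2(X+q\alpha)(X'+q\alpha')/v}\Big)\Big|\le C\,\frac{\sqrt v+|\Delta|}{v}.
\]
\end{lem}

\begin{proof}
Let $F(u,w)=\log h(u/p,w/q)$ on $[v/4,3v/4]^2$. Both $u/p$ and $w/q$ are at least $v/4$. For $z\ge1$, the first three derivatives of $\log\Gamma$ are $\log z+O(1/z)$, $z^{-1}e^{O(1/z)}$ and $-z^{-2}e^{O(1/z)}$. Write the differences of $(\log\Gamma)''$ as integrals of $(\log\Gamma)'''$. Up to factors $e^{O(1/v)}$, the numbers $-F_{uu}$, $F_{uw}$ and $-F_{ww}$ are then
\[
\frac{w}{u(qu+pw)},\qquad\frac1{qu+pw},\qquad\frac{u}{w(qu+pw)} .
\]
Consequently, uniformly in $p$,
\begin{equation}\label{hess}
\text{each of }-F_{uu},\ F_{uw},\ -F_{ww}\text{ equals }\ \frac2v\exp\Big(O\Big(\frac{1+|u-v/2|+|w-v/2|}v\Big)\Big).
\end{equation}

$(i)$ Let $F_u^0,F_w^0$ be the first derivatives at $(v/2,v/2)$. At the points $(pU,qr_+)$ and $(pD,qr_-)$, which correspond to the signs $+$ and $-$, formulas \eqref{coord} and \eqref{hess} give
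\[
F_u=F_u^0-\frac{\pm\xi-\zeta}v,\qquad F_w=F_w^0+\frac{\pm\xi-\zeta}v,
\]
up to errors $O((v+|\Delta|^2)/v^2)$. Up to the same errors, the gradient of $F(pU,qr_+)+F(pD,qr_-)$ in $(\xi,\zeta)$ is thus $(-\xi/v,\ qF_w^0-pF_u^0-\zeta/v)$. It remains to note that
\[
qF_w^0-pF_u^0=(\log\Gamma)'\Big(\frac v{2p}+1\Big)-(\log\Gamma)'\Big(\frac v{2q}\Big)=\log\frac qp+O(1/v).
\]

$(ii)$ Assume first that $X+X'\le v/4$. Set $P=(pD-X,\,qr_-+q\alpha)$, $A=(X,-q\alpha)$ and $A'=(X',-q\alpha')$. By Proposition \ref{refl}, $\varphi=1-e^{-\psi}$ with
\[
\psi=F(P+A)+F(P+A')-F(P)-F(P+A+A').
\]
These four points lie in $[v/4,3v/4]^2$. Hence $\psi$ is the mean value, over the points $P+sA+tA'$ with $s,t\in[0,1]$, of
\[
-F_{uu}\,XX'+F_{uw}\,(q\alpha'X+q\alpha X')-F_{ww}\,q^2\alpha\alpha' .
\]
All three terms are nonnegative, so \eqref{hess} gives a bound on the relative error:
\[
\psi=\psi_0e^{O(\theta)},\qquad \psi_0=\frac{2(X+q\alpha)(X'+q\alpha')}v,\qquad\theta=\frac{1+|\Delta|+X+X'}v\le1 .
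\]
The derivative of $\log(1-e^{-\psi})$ with respect to $\log\psi$ is $\psi/(e^\psi-1)$. The difference to be estimated is therefore at most $C\theta\min(1,\psi_0^{-1/2})$. This gives the claim, because
\[
X+X'\le|\Delta|+2\min(X,X')\le|\Delta|+\sqrt{2v\psi_0}.
\]

If $X+X'>v/4$, lower $X$ and $X'$ by the same multiple of $p$ until their sum lies in $(v/4-2,v/4]$. This can only decrease $\varphi$, and both heights remain at least $v/10$. The first case then shows that $1-\varphi\le e^{-cv}$. So both logarithms in $(ii)$ are $O(e^{-cv})$.
\end{proof}

\subsection{Conditional distributions of the Brownian processes}

We use the following classical facts \cite{RY,BP}. The bridge has the law of $(\w_t-t\w_1)_t$. The excursion has the law of the Euclidean norm of a three-dimensional Brownian bridge. The meander has the law of $\Psi(\b)$. The usual bound on the modulus of continuity $\omega_\delta$ of $\w$ therefore extends to all four processes:
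\begin{equation}\label{mod}
\P(\omega_\delta(\x)\ge u)\le C\delta^{-1}e^{-cu^2/\delta},\qquad 0<\delta\le1,\ u\ge0 .
\end{equation}

Fix $v',v''>0$ and endpoints $x,x'$. Put $v=v'+v''$, $\tau=v'v''/v$ and $m=(v''x+v'x')/v$. The \emph{free law} is the Gaussian law with mean $m$ and variance $\tau$. For $x,x'\ge0$, the \emph{positive law} has density proportional to
\begin{equation}\label{pos}
e^{-(s-m)^2/2\tau}\big(1-e^{-2xs/v'}\big)\big(1-e^{-2x's/v''}\big),\qquad s>0,
\end{equation}
where a factor with $x=0$ or $x'=0$ is replaced by $s$. Suppose that a Brownian motion or bridge is known at finitely many times, the nearest to $t$ being $t-v'$ and $t+v''$, with values $x$ and $x'$. Then its value at $t$ has the free law. For a Brownian excursion, it has the positive law.

A \emph{discretization} of one of these laws is a law carried by a translate of $d\mathbb Z$, with $0<d\le2$, and with weights proportional to the density. In the positive case we keep only the points $s>0$, and we allow $s$ to be replaced by $s+q'$ and $s+q''$ in the last two factors of \eqref{pos}, for any $q',q''\in[0,1]$.

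Let $\Phi$ be the standard normal distribution function. For a law $\nu$ on $\mathbb R$, set
\[
G_\nu(z)=\inf\{s:\nu((-\infty,s])\ge\Phi(z)\}.
\]
Write $G(x,x';z)$ for this function when $\nu$ is the free or the positive law.

\begin{lem}\label{G}
In both cases:

$(i)$ $|G(x,x';z)-G(y,y';z)|\le\max(|x-y|,|x'-y'|)$;

$(ii)$ $G(x,x';\cdot)$ is $\sqrt\tau$-Lipschitz, and $|G(x,x';0)-m|\le C\sqrt\tau$;

$(iii)$ every discretization $\nu$ satisfies $|G_\nu(z)-G(x,x';z)|\le3$ for all $z$.
\end{lem}

\begin{proof}
We repeatedly use that a monotone likelihood ratio implies stochastic order. In the free case $G=m+\sqrt\tau z$, which gives $(i)$ and $(ii)$. In the positive case, the density $f$ has logarithmic derivative
\[
g_{x,x'}(s)=-\frac s\tau+\frac x{v'}+\frac{x'}{v''}+\chi\Big(\frac{2x}{v'},s\Big)+\chi\Big(\frac{2x'}{v''},s\Big),\qquad
\chi(A,s)=\frac A{e^{As}-1},\quad\chi(0,s)=\frac1s .
\]
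The function $\chi$ decreases in each variable, while $\chi(A,s)+A/2=(A/2)\coth(As/2)$ increases in $A$.

$(i)$ It follows that $g_{x,x'}$ increases in $x$ and $x'$, and that $g_{x+\delta,x'+\delta}(s+\delta)\le g_{x,x'}(s)$ for $\delta\ge0$. So $G$ is nondecreasing in $x$ and $x'$, and $G(x+\delta,x'+\delta;z)\le G(x,x';z)+\delta$.

$(ii)$ The first assertion is the one-dimensional case of Caffarelli's contraction theorem \cite{Caf}; here is a proof. Let $s=G(x,x';z)$, and let $f_0$ be the Gaussian density with mean $s-\sqrt\tau z$ and variance $\tau$. The ratio $f/f_0$ is log-concave, so on one of the two half-lines ending at $s$ it is at most its value at $s$. Both densities give the same mass to that half-line. Hence $f(s)\ge f_0(s)=\Phi'(z)/\sqrt\tau$, and $\partial_zG=\Phi'(z)/f(s)\le\sqrt\tau$.

Since $0\le\chi\le1/s$, the positive law lies stochastically between the free law and the law with density proportional to $s^2e^{-(s-m)^2/2\tau}\ind_{s>0}$. The latter gives mass at most $4\int_u^\infty(1+z^2)\Phi'(z)\,dz$ to $(m+u\sqrt\tau,\infty)$. This bounds the median.

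$(iii)$ In both cases, let $\Xi$ have density $f$. For every atom $s$ of $\nu$, the monotonicity of $\chi$ gives
\[
\frac{f(s+1+d)}{f(s+1)}\le\frac{\nu(s+d)}{\nu(s)}\le\frac{f(s+d)}{f(s)} .
\]
Round $\Xi$ up to the lattice. As $f$ is log-concave, the ratio of the resulting masses at $s+d$ and at $s$ is at least the right-hand side. If we round $\Xi-1$ down instead, this ratio is at most the left-hand side. So $\nu$ lies stochastically between the laws of $\Xi-3$ and $\Xi+2$.
\end{proof}

\subsection{Stability of quantile transforms}

Let $T$ have a discrete law $\mu$ on $\mathbb R$, and let $V$ be an independent uniform variable on $[0,1]$. The \emph{score} of $T$ is the standard Gaussian variable $\Phi^{-1}\big(\mu((-\infty,T))+V\mu(\{T\})\big)$. For a pair $(T_1,T_2)$, let $z_1$ be the score of $T_1$, and $z_2$ the score of $T_2$ under its conditional law given $T_1$, computed with a new uniform variable. Then $z_1$ and $z_2$ are independent standard Gaussian variables. This is Rosenblatt's transform \cite{Ros}.

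\begin{lem}\label{quant}
There are absolute constants $c_0,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $\rho=c_0/\eps$ and $R\ge1$. Let $\nu_1,\nu_2$ be lattice laws, possibly Dirac masses, such that $G_i=G_{\nu_i}$ satisfies
\[
G_i(0)=0,\qquad|G_i(z)-G_i(z')|\le|z-z'|+\eps .
\]
Let $[-\rho,\rho]^2\subset W\subset[-4\rho,4\rho]^2$. Let $T$ have law proportional to $e^{E}\ind_W\,\nu_1\otimes\nu_2$, where
\begin{equation}\label{hypE}
|E(s)-E(t)|\le\eps(1+|s-t|)(R^2+|s|^2+|t|^2)
\end{equation}
for all atoms $s,t\in W$ of $\nu_1\otimes\nu_2$. Then, on the event $|T|\le\rho/2$, the scores of $T$ satisfy
\[
|T_i-G_i(z_i)|\le C\eps(R^2+|T|^2),\qquad i=1,2 .
\]
\end{lem}

\begin{proof}
Fix $i$ and a value $t$ of $T$ with $|t|\le\rho/2$. Put $d=|t_i|$ and $\delta=\eps(R^2+|t|^2)\ge\eps$. If $i=1$, let $\pi=\nu_1\otimes\nu_2$ and $o=(0,0)$. If $i=2$, let $\pi$ be the product of the Dirac mass at $t_1$ and $\nu_2$, and let $o=(t_1,0)$. The score $z_i$ is computed under the probability $\pi'$ proportional to $e^{E-E(o)}\ind_W\,\pi$.

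Let $A_-=\{s:s_i<t_i\}$ and $A_+=\{s:s_i\le t_i\}$. Define $z_\pm$ and $z'_\pm$ by $\Phi(z_\pm)=\pi(A_\pm)$ and $\Phi(z'_\pm)=\pi'(A_\pm)$. Then $z'_-\le z_i\le z'_+$. Since $G_i=t_i$ on $(z_-,z_+)$,
\begin{equation}\label{dist}
|G_i(z)-t_i|\le\mathrm{dist}(z,[z_-,z_+])+\eps\qquad\text{for all }z .
\end{equation}
If $z_\pm$ is infinite, then $z'_\pm=z_\pm$. So it suffices to fix a sign for which $z_0:=z_\pm$ is finite, and to prove that $z_0':=z'_\pm$ satisfies $|z_0'-z_0|\le C\delta$.

Let $B$ be $A_\pm$ or its complement. We claim that
\begin{equation}\label{claim}
\Big|\log\E_\pi\big[e^{E-E(o)}\ind_W\,\big|\,B\big]\Big|\le C\delta(1+d+\delta).
\end{equation}
Realize the random coordinates of a point $s$ with law $\pi$ as $s_j=G_j(N_j)$, with independent standard Gaussian variables $N_j$. The event $B$ says that $N_i$ lies in a half-line ending at $z_0$. If this half-line contains $0$, it has probability at least $1/2$, and we use $|s_i|\le|N_i|+\eps$. Otherwise we use $|s_i|\le d+|N_i-z_0|+\eps$, which follows from \eqref{dist}, together with $\P(|N_i-z_0|>u\mid B)\le e^{-u^2/2}$. In all cases there is a variable $M\ge0$ such that
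\[
|s-o|\le d+1+M,\qquad|s|\le|t|+1+M,\qquad\P(M>u\mid B)\le3e^{-u^2/2}.
\]
On $W$, the first two bounds remain true with $M'=\min(M,4\rho)$ in place of $M$. So, by \eqref{hypE},
\[
|E(s)-E(o)|\le C_1\delta(1+d+M)+C_1\eps(1+d+M')M^2\qquad\text{on }W,
\]
with a numerical constant $C_1$. If $\rho\ge1$, then $\eps(1+d+M')\le6c_0$. Choose $c_0$ so that $12C_1c_0\le1/4$. Using $e^u\le1+ue^u$, we get
\[
\E\big[e^{2C_1\eps(1+d+M')M^2}\,\big|\,B\big]\le1+2C_1\eps\,\E\big[(1+d+M)M^2e^{M^2/4}\,\big|\,B\big]\le1+C\eps(1+d).
\]
We also have $\E[e^{2C_1\delta M}\mid B]\le e^{C(\delta+\delta^2)}$. The Cauchy--Schwarz inequality now gives
\[
\E_\pi\big[e^{|E-E(o)|}\ind_W\,\big|\,B\big]\le e^{C\delta(1+d+\delta)},
\]
and hence the upper bound in \eqref{claim}. For $\eps_0$ small, $\pi(W\mid B)\ge1-3e^{-(\rho/2-1)^2/2}\ge e^{-\eps}$. The lower bound then follows from
\[
\pi(W\mid B)^2\le\E_\pi\big[e^{E-E(o)}\ind_W\,\big|\,B\big]\ \E_\pi\big[e^{E(o)-E}\ind_W\,\big|\,B\big].
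\]

Let $\mathcal L=\log(\Phi/(1-\Phi))$. Applying \eqref{claim} to $A_\pm$ and to its complement, we obtain
\[
|\mathcal L(z_0')-\mathcal L(z_0)|\le C\delta(1+d+\delta).
\]
On the other hand $\mathcal L'(z)\ge c(1+|z|)$, and $d\le|z_0|+1$ by \eqref{dist}. With $u=|z_0'-z_0|$, the left-hand side is thus at least $cu(1+d+u)$. Therefore $u\le C\delta$.
\end{proof}

\section{Construction of the coupling}

For bounded $\gamma$, Theorem \ref{main} holds with any coupling, by \eqref{ZS} and \eqref{mod}. So we assume that $\gamma$ is large. Until Section \ref{meander}, we work under $\P_n^{\x,(k)}$ with $\x\in\{\w,\b,\e\}$. We write $G^X$ for the function $G$ of the positive law if $\x=\e$, and of the free law otherwise. The function $G^Y$ is always that of the free law.

\subsection{Splitting one interval}

An interval $I=[i,j]$ with $j-i\ge2$ is split at $l=\lfloor(i+j)/2\rfloor$ into $I'=[i,l]$ and $I''=[l,j]$. The functions $G^X,G^Y$ are then taken with $v'=v_{I'}$ and $v''=v_{I''}$, both of which are at least $v_I/3$.

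Let $\kappa$ and $v_0$ be constants, and define a pair $z_I=(z_I^X,z_I^Y)$ as follows. Suppose that $v_I\ge v_0$ and that the event
\[
\mathcal A_I=\{|\Delta_{I'}|\le\kappa v_I,\ |\Delta_{I''}|\le\kappa v_I\}
\]
occurs. Then $z_I$ is the pair of scores of $Z_l$ under its conditional law given $Z_i$, $Z_j$, $\Delta S_l$ and $\mathcal A_I$. In all other cases, $z_I$ is a new independent standard Gaussian pair. Thus $z_I$ is a standard Gaussian pair given $(Z_i,Z_j)$.

Put $I_0=[0,n+1]$ and $v_*=v_{I_0}=\gamma^2+pq$. When $\x=\w$, we also need a variable $z_*$ for the endpoint. On the event $|\Delta_{I_0}|\le\kappa v_*$, it is the score of $X_{n+1}$ given this event. Otherwise it is a new standard Gaussian variable.

\begin{pro}\label{step}
One can choose absolute constants $\kappa\in(0,1)$ and $v_0$ so that the following holds. If $v_I\ge v_0$ and $|\Delta_{I'}|,|\Delta_{I''}|\le\kappa v_I/20$, then
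\[
\Big|Z_l-\big(G^X(X_i,X_j;z_I^X),\,G^Y(Y_i,Y_j;z_I^Y)\big)\Big|\le C(1+R_{I'}^2+R_{I''}^2).
\]
If $\x=\w$ and $|\Delta_{I_0}|\le\kappa v_*/20$, then $|X_{n+1}-\sqrt{v_*}\,z_*|\le C(1+R_{I_0}^2)$.
\end{pro}

\begin{proof}
Let $\kappa\le1/300$ and $\sigma=\sqrt{v_I}$. Fix $Z_i$, $Z_j$ and $\Delta S_l$. These data determine the directions at $i$, $l$ and $j$, and so the indicators $\alpha,\alpha'$ of the pieces on $I$, $I'$ and $I''$. They also determine the parities of $H_l$ and of $\tS(l)\equiv l-H_l$. Hence $Z_l$ lies in a product of two lattices, with meshes $2p$ and $2$.

The probability of a point of this product is proportional to the product of the numbers of allowed pieces on $I'$ and $I''$. On $\mathcal A_I$, Lemma \ref{local} applies to both numbers. The two terms $\zeta\log(q/p)$ have a constant sum. So the law of $Z_l$ on $\mathcal A_I$ is proportional to $e^E\,\nu_1\otimes\nu_2$, where:
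\begin{itemize}
\item $\nu_2$ is a discretization of the free law with endpoints $Y_i,Y_j$;
\item if $\x\ne\e$, then $\nu_1$ is a discretization of the free law with endpoints $X_i,X_j$;
\item if $\x=\e$, then $\nu_1$ is a discretization of the positive law with endpoints $X_i+q\alpha$ and $X_j+q\alpha'$, where $\alpha,\alpha'$ refer to $I$, and with $q',q''\in\{0,q\}$.
\end{itemize}
The function $E$ is the sum of the two terms $\err$ of Lemma \ref{local}$(i)$. If $\x=\e$, it also contains the two errors of Lemma \ref{local}$(ii)$, and a linear term of slope $O(1/v_I)$ due to the shift of the endpoints.

Let $\mu=(G_{\nu_1}(0),G_{\nu_2}(0))$, $T=(Z_l-\mu)/\sigma$ and $R=1+R_I$. By Lemma \ref{G}$(ii)$ and $(iii)$,
\begin{equation}\label{center}
|\mu-Z_i|,\ |\mu-Z_j|\le|\Delta_I|+C\sigma .
\end{equation}
Hence $|\Delta_{I'}|,|\Delta_{I''}|\le C\sigma(R+|T|)$. In the variable $T$, the event $\mathcal A_I$ is a rectangle $W$. On $W$, the terms $\err$ and the linear term have gradient $O((R^2+|T|^2)/\sigma)$. The errors of Lemma \ref{local}$(ii)$ are $O((R+|T|)/\sigma)$. Thus \eqref{hypE} holds with $\eps=K/\sigma$, where $K$ is absolute and does not depend on $\kappa$.

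Enlarge $K$ so that $K\ge6$ and $\kappa:=2c_0/K\le1/300$. By Lemma \ref{G}, the centered and rescaled laws $\nu_1,\nu_2$ then satisfy the hypothesis of Lemma \ref{quant}. Moreover $\kappa v_I=2\rho\sigma$.

Under the assumption of the proposition, $|\Delta_I|\le\rho\sigma/5$. For $v_0$ large, the right-hand side of \eqref{center} is then at most $\rho\sigma/4$. This gives $[-\rho,\rho]^2\subset W\subset[-4\rho,4\rho]^2$ and $|T|\le\rho/2$. Lemma \ref{quant} yields
\[
\big|Z_l-(G_{\nu_1}(z_I^X),G_{\nu_2}(z_I^Y))\big|\le C(R^2+|T|^2)\le C(1+R_{I'}^2+R_{I''}^2).
\]
By Lemma \ref{G}$(i)$ and $(iii)$, passing to $G^X$ and $G^Y$ costs at most $4$.

For the last assertion, note that $Y_{n+1}=q$ is fixed. Apply Lemma \ref{local}$(i)$ to the whole word. On $\{|\Delta_{I_0}|\le\kappa v_*\}$, the law of $X_{n+1}$ is proportional to $e^{\err}\nu_1$, where $\nu_1$ is a discretization of the Gaussian law with mean $p$ and variance $v_*$. Center at its median and divide by $\sigma=\sqrt{v_*}$. Lemma \ref{quant} then applies with $R=1$ and a Dirac mass for $\nu_2$, if $K$ was chosen large enough.
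\end{proof}

\subsection{Cases $\x=\w,\b,\e$}

Split $I_0$ repeatedly, down to intervals of length one. Generation $j$ consists of the intervals obtained after $j$ splittings. Condition on the values of $Z$ at their endpoints and on the variables $z$ of the earlier generations. The pieces on the intervals of generation $j$ are then independent, and each is uniform among the allowed pieces. Therefore all the $z_I$, and $z_*$, are independent and standard Gaussian.

Define $\mathbf Z=(\mathbf X,\mathbf Y)$ by $\mathbf Z_0=\mathbf Z_{n+1}=0$, except that $\mathbf X_{n+1}=\sqrt{v_*}z_*$ if $\x=\w$. When $I=[i,j]$ is split at $l$, set
\[
\mathbf Z_l=\big(G^X(\mathbf X_i,\mathbf X_j;z_I^X),\,G^Y(\mathbf Y_i,\mathbf Y_j;z_I^Y)\big).
\]
These are the conditional laws of the Brownian processes. After enlarging the probability space, we may thus write
\[
\mathbf Z_i=\sqrt{v_*}\,\big(\x_{i/(n+1)},\hb_{i/(n+1)}\big),
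\]
with $\x$ and $\hb$ independent. This defines the coupling.

Let $2v_0\le y\le v_*/4$, and define $L\ge2$ by $y\le2^{-L}v_*<2y$. An interval of generation $j\le L$ satisfies $|v_I-2^{-j}v_*|\le1/4$, and there are $O(\gamma^2)$ such intervals. A \emph{branch} is a nested sequence $I_0\supset I_1\supset\dots\supset I_L$, with $I_j$ in generation $j$. Let $J_j$ be the half of $I_{j-1}$ other than $I_j$. We claim that, with probability at least $1-C\gamma^8e^{-cy}$:
\begin{itemize}
\item[(a)] $|\Delta_I|\le\kappa v_I/20$ for every $I$ of generation $1,\dots,L$, and hence also for $I_0$;
\item[(b)] $\osc_I\le y$ for every $I$ of generation $L$;
\item[(c)] $R_{I_L}^2+\sum_{j=2}^LR_{J_j}^2\le y$ for every branch.
\end{itemize}
Each individual condition concerns one half of the word. By Lemma \ref{comp}, we may estimate it under $\Q$ at the cost of a factor $C\gamma^4$. Then (a) and (b) follow from \eqref{bern}.

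On (a), we may replace $R_I^2$ in (c) by $\bar R_I^2=R_I^2\ind_{|\Delta_I|\le v_I}$. By \eqref{bern}, $\E_\Q\exp(c\bar R_I^2)\le2$ for $c$ small. The $L$ intervals in (c) do not overlap, so the corresponding variables are independent under $\Q$. Their sum exceeds $y$ with $\Q$-probability at most $2^Le^{-cy}$. A union bound over the $2^L$ branches proves the claim.

Assume (a), (b), (c) and fix a branch. Since $I_j$ is the union of $J_{j+1},\dots,J_L$ and $I_L$,
\[
R_{I_j}\le C\Big(2^{-(L-j)/2}R_{I_L}+\sum_{i=j+1}^L2^{-(i-j)/2}R_{J_i}\Big).
\]
Young's convolution inequality and (c) give $\sum_{j=1}^LR_{I_j}^2\le Cy$. Applied to a branch through $J_1$, this also gives $R_{J_1}^2\le Cy$, and therefore $R_{I_0}^2\le Cy$.

Let $d_j$ be the maximum of $|Z-\mathbf Z|$ over the two endpoints of $I_j$. By Proposition \ref{step} and Lemma \ref{G}$(i)$,
\[
d_0\le C(1+R_{I_0}^2),\qquad d_j\le d_{j-1}+C(1+R_{I_j}^2+R_{J_j}^2).
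\]
Hence $d_L\le C(L+y)$ on every branch.

By \eqref{mod}, outside an event of probability $C\gamma^2e^{-cy}$, we have $\|\x\|+\|\hb\|\le y$, and $\sqrt{v_*}(\x,\hb)$ oscillates by at most $y$ on every time interval of length $3y/v_*$. Combine this with (b), \eqref{ZS} and $|\sqrt{v_*}-\gamma|\le1$. We obtain
\begin{equation}\label{fin}
\P\Big(\gamma\|s_n-\x\|+\gamma\|\lambda_n-\hb\|\ge C(\log(2+\gamma)+y)\Big)\le C\gamma^8e^{-cy}.
\end{equation}
For $y<2v_0$ this inequality is trivial. For $y>v_*/4$ it follows from \eqref{ZS} and from \eqref{mod} with $\delta=1$, since then $y^2/\gamma^2\ge y/4$. Replacing $y$ by $y+C\log(2+\gamma)$ in \eqref{fin} removes the factor $\gamma^8$. This proves Theorem \ref{main} for $\w$, $\b$ and $\e$, bridges of odd length included.\qed

\subsection{Case $\x=\m$}\label{meander}

Take the coupling $(S,\b,\hb)$ for the family $\b$ with the same $n$ and $k$. By Section \ref{corr}, $\Psi(S)$ has law $\P_n^{\m,(k)}$ and the same process $\lambda_n$ as $S$. The process $\Psi(\b)$ is a Brownian meander independent of $\hb$, and $\|\Psi(s_n)-\Psi(\b)\|\le3\|s_n-\b\|$. The proof of Theorem \ref{main} is complete.\qed

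\subsection{Proof of Corollary \ref{free}}

We may assume that $n$ is large. By \eqref{card}, in all four families, for $u=k-n/4$ with $|u|\le n/8$,
\[
\log\frac{\P_n^{\x}(\Lambda_n=k+1)}{\P_n^{\x}(\Lambda_n=k)}=-\frac{16u}n+O\Big(\frac1n+\frac{u^2}{n^2}\Big).
\]
The discretization on $\mathbb Z$ of the Gaussian law with mean $n/4$ and variance $n/16$ satisfies the same estimate. We apply Lemma \ref{quant} as we did for $z_*$, with $\sigma=\sqrt n/4$. This gives a standard Gaussian variable $z$ such that
\[
|4\Lambda_n-n-\sqrt n\,z|\le C\big(1+(\Lambda_n-n/4)^2/n\big)\qquad\text{whenever }|\Lambda_n-n/4|\le cn .
\]
Given $(\Lambda_n,z)$, sample $(S,\x,\hb)$ from Theorem \ref{main} with $k=\Lambda_n$. If $k\in\{0,n/2\}$, sample the three components independently. The conditional law of $(\x,\hb)$ is always the same, so $\x$, $\hb$ and $z$ are independent. Thus $\hw_t=\hb_t+tz$ is a Brownian motion independent of $\x$.

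Let $1\le y\le c'n$, with $c'$ small. Under $\P_n^{\w}$, the letters $\eta_2,\dots,\eta_n$ are independent fair bits, and each family has probability at least $cn^{-3/2}$. By Hoeffding's inequality and \eqref{mod}, with probability at least $1-Cn^{3/2}e^{-cy}$,
\[
|\Lambda_n-n/4|\le\sqrt{ny}\qquad\text{and}\qquad\|\x\|+\|\hb\|\le\sqrt y .
\]
On this event, both $\beta$ and $2\gamma$ are $\sqrt n+O(\sqrt y)$. Now
\[
S(nt)=\beta s_n(t),\qquad4\Lambda_{nt}-nt=2\gamma\lambda_n(t)+t(4\Lambda_n-n).
\]
By Theorem \ref{main}, the supremum in the corollary is therefore at most $C(\log n+y)$, outside an event of probability $Cn^{3/2}e^{-cy}$. For $y>c'n$ the same holds by \eqref{mod}, since the discrete processes are $O(n)$. Replacing $y$ by $y+C\log n$ ends the proof.\qed

\section{Optimality}

We prove Theorem \ref{lower}. As in the classical argument based on the Erd\H os--R\'enyi law \cite{ER}, we compare increments over windows of logarithmic size.

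For bounded $\gamma$, the first two assertions hold because $s_n$ and $\lambda_n$ are bounded by \eqref{ZS}, whereas $\|\x\|$ and $\|\hb\|$ have unbounded support. For these two assertions we may therefore let $\gamma\to\infty$.

Fix $a>0$ and put $\delta=a\gamma^{-2}\log\gamma$. There is an absolute constant $C_2$ such that, for each of the four Brownian processes and each sign, with probability tending to one,
\begin{equation}\label{levy}
\sqrt a\log\gamma\ \le\ \gamma\max_t\pm(\x_{t+\delta}-\x_t)\ \le\ \gamma\,\omega_\delta(\x)\ \le\ C_2\sqrt a\log\gamma .
\end{equation}
The upper bound follows from \eqref{mod}. For the lower bound, the interval $[1/4,1/2]$ contains $\lfloor1/(4\delta)\rfloor\gg\gamma$ non-overlapping intervals of length $\delta$. The increments of $\pm\w$ over them are independent, and each exceeds $\sqrt{\delta\log\gamma}$ with probability at least $1/\gamma$. This proves the bound for $\w$. It extends to $\x$, whose law on $[1/4,1/2]$ is absolutely continuous with respect to that of $\w$.

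\subsection{The counting process}

The process $\Lambda$ is nondecreasing. Since peaks are never adjacent, it increases by at most $(u+1)/2$ in time $u$. Let $\varsigma=-1$ if $p\le1/2$, and $\varsigma=1$ otherwise. Then, for $0\le t\le t'\le1$,
\begin{equation}\label{slope}
\varsigma\gamma\big(\lambda_n(t')-\lambda_n(t)\big)\le\min(p,q)\,n(t'-t)+1\le2\gamma^2(t'-t)+1 .
\end{equation}
Compare this with \eqref{levy} for $a=1/16$. In any coupling, with probability tending to one,
\[
2\gamma\|\lambda_n-\hb\|\ge\tfrac18\log\gamma-1 .
\]

For the tail, let $1\le y\le\gamma^2$ and $t=y/(2\gamma^2)$. By \eqref{slope}, $\varsigma\gamma\lambda_n(t)\le2y$. The centered Gaussian variable $\varsigma\gamma\hb_t$ has variance at least $y/4$, so it exceeds $3y$ with probability at least $e^{-Cy}$. On this event, $\gamma\|\lambda_n-\hb\|\ge y$.

\subsection{The trajectory}

Fix $\theta\in(0,1)$ so small that $C_2\sqrt\theta\le1/4$ and $\theta\log(8/\theta^2)+2\theta^3\le1$. Put $q_0=\theta^2/8$.

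\subsubsection*{The case $q\ge q_0$}

Take $a=q_0^2/4$. Since $S$ is $1$-Lipschitz,
\[
\gamma\,\omega_\delta(s_n)\le pn\delta=\frac aq\log\gamma\le\tfrac12\sqrt a\log\gamma .
\]
By \eqref{levy}, $2\gamma\|s_n-\x\|\ge\frac12\sqrt a\log\gamma$ with probability tending to one.

\subsubsection*{The case $q<q_0$}

Here the discrete trajectory has the larger increments. Take $a=\theta^3$, $\ell=\lfloor(a/q)\log\gamma\rfloor$ and $m=\lfloor\theta\log\gamma\rfloor$. For $\gamma$ large, $2m\le\ell\le n\delta$.

Call a block of $\ell$ consecutive letters \emph{steep} if it contains exactly $m$ zeros, all in runs with the same direction as its first run. A block with $m$ zeros has $r\ge\ell/4$ such runs, and $h(m,r)\ge(r/m)^m$. Under $\Q$, a block not containing $\eta_1$ is therefore steep with probability at least
\[
\Big(\frac{q\ell}{4m}\Big)^mp^\ell\ \ge\ \Big(\frac{\theta^2}8\Big)^{\theta\log\gamma}e^{-2a\log\gamma}\ \ge\ \frac1\gamma .
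\]
The first half of the word contains at least $n/(3\ell)\ge\gamma^2/(3\log\gamma)$ disjoint blocks avoiding $\eta_1$. By Lemma \ref{comp}, the $\P_n^{\x,(k)}$-probability that none of them is steep is at most $C\gamma^4\exp(-\gamma/(3\log\gamma))$, which tends to zero.

Along a steep block, $S$ moves by at least $m-1$. So, with probability tending to one,
\[
\gamma\,\omega_\delta(s_n)\ge p(m-1)\ge\frac\theta2\log\gamma,\qquad\text{whereas}\qquad
\gamma\,\omega_\delta(\x)\le C_2\theta^{3/2}\log\gamma\le\frac\theta4\log\gamma .
\]
Then $2\gamma\|s_n-\x\|\ge\frac\theta4\log\gamma$. This completes the proof of Theorem \ref{lower}.\qed

\small
\begin{thebibliography}{99}
\bibitem{BP} J. Bertoin, J. Pitman, Path transformations connecting Brownian bridge, excursion and meander, \emph{Bull. Sci. Math.} 118 (1994).
\bibitem{Bor} I. S. Borisov, On the rate of convergence in the conditional invariance principle, \emph{Theory Probab. Appl.} 23 (1978), 63--76.
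\bibitem{BM} N. Broutin, J.-F. Marckert, Asymptotics of trees with a prescribed degree sequence and applications, \emph{Random Structures Algorithms} 44 (2014).
\bibitem{Caf} L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, \emph{Comm. Math. Phys.} 214 (2000).
\bibitem{CC} F. Caravenna, L. Chaumont, An invariance principle for random walk bridges conditioned to stay positive, \emph{Electron. J. Probab.} 18 (2013), no. 60.
\bibitem{DJ} L. Decreusefond, A. Jacquet, Rate of convergence of the conditioned random walk towards the Brownian bridge, arXiv:2601.11162.
\bibitem{DV} M.-P. Delest, G. Viennot, Algebraic languages and polyominoes enumeration, \emph{Theoret. Comput. Sci.} 34 (1984).
\bibitem{DW} E. Dimitrov, X. Wu, KMT coupling for random walk bridges, arXiv:1905.13691.
\bibitem{Ein} U. Einmahl, Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case, \emph{J. Multivariate Anal.} 28 (1989).
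\bibitem{ER} P. Erd\H os, A. R\'enyi, On a new law of large numbers, \emph{J. Analyse Math.} 23 (1970).
\bibitem{Fre} D. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{GV} I. Gessel, G. Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985).
\bibitem{Kar} V. Kargin, Scaling limits of slim and fat trees, arXiv:2310.11530.
\bibitem{Ken} D. P. Kennedy, The distribution of the maximum Brownian excursion, \emph{J. Appl. Probab.} 13 (1976).
\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
\bibitem{KM} I. Kortchemski, C. Marzouk, Large deviation local limit theorems and limits of biconditioned trees and maps, arXiv:2101.01682.
\bibitem{LM} J.-M. Labarbe, J.-F. Marckert, Asymptotics of Bernoulli random walks, bridges, excursions and meanders with a given number of peaks, \emph{Electron. J. Probab.} 12 (2007), 229--261. Numbering refers to arXiv:math/0601624.
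\bibitem{LT} G. F. Lawler, J. A. Trujillo Ferreras, Random walk loop soup, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{LG} J.-F. Le Gall, Random trees and applications, \emph{Probab. Surveys} 2 (2005).
\bibitem{Mar} P. Marchal, Constructing a sequence of random walks strongly converging to Brownian motion, \emph{Discrete Math. Theor. Comput. Sci. Proc.} AC (2003), 181--190.
\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{Ros} M. Rosenblatt, Remarks on a multivariate transformation, \emph{Ann. Math. Statist.} 23 (1952).
\bibitem{Th} P. Th\'evenin, Vertices with fixed outdegrees in large Galton--Watson trees, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{Zai} A. Yu. Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \emph{ESAIM Probab. Statist.} 2 (1998).
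\end{thebibliography}

\end{document}
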